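# A short proof of the de Rham compatibility of middle convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adachi and Hiroe proved that, on the complement of an affine hyperplane arrangement, Haraoka's algebraic middle convolution corresponds to topological middle convolution. We give a short, self-contained proof under the same hypotheses. A solution of Haraoka's system defines an explicit closed logarithmic one-form, and we take its cohomology class. Liouville's theorem gives the kernel of this map, and a dimension count gives its image. We then deduce their forward and inverse preservation theorems for Aomoto realizability, without perverse sheaves.

## 1. The theorem

### Setting

Let $\mathcal A$ be a finite affine hyperplane arrangement in $\mathbb C^\ell$, and let $Y$ be a line through the origin. Choose linear coordinates $(x,y)$ in which $Y$ is the $y$-axis. The members of $\mathcal A$ not parallel to $Y$ are graphs $y=a_j(x)$, $1\le j\le n$. The *$Y$-closure* $\mathcal B$ is obtained by adjoining the hyperplanes $a_i=a_j$, for all $i,j$ with $a_i-a_j$ nonconstant. Let $M$ be its complement.

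Let $E$ be a finite-dimensional complex vector space, and consider a flat connection
$$
\nabla_A=d-\sum_{H\in\mathcal A}A_H\,d\log f_H=d-\Theta-\sum_{j=1}^nA_j\,d\log(y-a_j),\qquad A_H\in\operatorname{End}E.
$$
Here $f_H$ is an equation of $H$, and $\Theta$ collects the terms of the hyperplanes parallel to $Y$. Morphisms of such connections are constant intertwiners. We write $\operatorname{DR}$ for the local system of horizontal sections.

For $\lambda\in\mathbb C$, put
$$
a_0=y,\qquad A_0=\lambda\operatorname{Id},\qquad A_I=A_1+\dots+A_n,\qquad \theta_{ij}=d\log(a_i-a_j)\ \ (i\ne j),\qquad\theta_{jj}=0 .
$$
The values $a_0,\dots,a_n$ are pairwise distinct at every point of $M$.

**Algebraic middle convolution** ([Ha1], [AH, §3]). For $v\in E^n$ put $\sigma(v)=\sum_{i=1}^nA_iv_i$. The *convolution* is the connection on $M\times E^n$ given by
$$
(\nabla^cv)_j=dv_j-\Theta v_j-(\sigma(v)+\lambda v_j)\,\theta_{0j}-\sum_{i=1}^nA_i(v_j-v_i)\,\theta_{ij}.\tag{1}
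$$
The middle convolution $\operatorname{mc}_\lambda(\nabla_A)$ is the connection induced on $E^n/(K+L)$, where
$$
K=\bigoplus_{j=1}^n\ker A_j,\qquad L=\{v:\sigma(v)+\lambda v_j=0\text{ for all }j\}.
$$
We will prove, rather than assume, that $\nabla^c$ is flat and preserves $K+L$. For $\lambda\ne0$, the definitions give
$$
L=\{(u,\dots,u):(A_I+\lambda)u=0\},\qquad K\cap L=0.\tag{2}
$$

**Topological middle convolution** ([Ka], [AH, Definitions 2.1 and 2.3]). Let $\chi=e^{2\pi i\lambda}\neq1$, and put
$$
Z=\{(x,y,t)\in M\times\mathbb C:t\ne a_0,\dots,a_n\},\qquad p(x,y,t)=(x,y),\qquad q(x,y,t)=(x,t).
$$
The map $p:Z\to M$ is a locally trivial bundle of punctured lines, being a pullback of the Fadell–Neuwirth fibration. We identify a multivalued power function with the rank-one local system that it spans. For a local system $\mathcal L$ on $M$, put $\mathcal F=q^*\mathcal L\otimes(y-t)^\lambda$ and
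$$
C^!_\chi\mathcal L=R^1p_!\mathcal F,\qquad C_\chi\mathcal L=R^1p_*\mathcal F,\qquad \operatorname{MC}_\chi\mathcal L=\operatorname{Im}\bigl(C^!_\chi\mathcal L\to C_\chi\mathcal L\bigr).
$$
By local triviality these are local systems, and their stalks are computed on the fibres of $p$. A local system on the complement of $\mathcal A$ is first restricted to $M$.

> **Theorem** (Adachi–Hiroe [AH, Theorem 2 = Theorem 4.2]). *Let $\lambda\notin\mathbb Z$ and $\chi=e^{2\pi i\lambda}$. Assume*
>
> $(\mathrm{SC}_\lambda)$ *none of $A_1,\dots,A_n,\ A_I+\lambda$ has a nonzero integer eigenvalue.*
>
> *Then there is an isomorphism of local systems on $M$, natural in $\nabla_A$,*
> $$\operatorname{DR}(\operatorname{mc}_\lambda\nabla_A)\;\cong\;\operatorname{MC}_\chi(\operatorname{DR}\nabla_A).$$

### Previous work

Dettweiler and Reiter [DR] established the comparison in one variable, and Haraoka [Ha2] treated braid arrangements. Both use Euler integrals and impose additional hypotheses. Simpson [Si] developed a one-variable de Rham version based on the middle de Rham complex.

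The proof in [AH] also uses integrals over twisted cycles. It has four main ingredients:

1. Deligne's logarithmic comparison theorem and a hypercohomology computation, which show that the period map is bijective.
2. Haraoka's period equations and his invariance theorem for $K$ and $L$, both quoted from [Ha1].
3. Poincaré–Lefschetz duality, which presents $\operatorname{MC}_\chi$ as homology modulo boundary cycles.
4. The local theory of regular singularities, which is used to compute the periods of those cycles.

Hiroe [Hi1] subsequently recast the comparison in terms of holonomy Lie algebras. In [Hi2], for braid arrangements and several integration variables, he realizes algebraic middle convolution as a subconnection of a Gauss–Manin connection. That argument compares the Hochschild–Serre and Katz–Oda spectral sequences and again invokes the logarithmic comparison theorem.

### What is new

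The contribution is the proof in §2. It shows directly that the isomorphism is
$$
v\longmapsto\Bigl[\ \sum_{j=1}^nA_jv_j\;d\log\frac{t-a_j}{t-y}\ \Bigr].
$$
Ingredients 1–3 disappear, and no integrals or spectral sequences replace them. Of ingredient 4, one local lemma remains, which we prove in a paragraph. Flatness for all $\lambda$, deduced in [AH] from the bijectivity of the period map, follows here from an algebraic identity. Section 2 assumes only textbook facts: Liouville's theorem, the contraction principle, the Poincaré lemma for a flat connection, and basic properties of $H^1$ of a local system.

On a fibre, the form above is an instance of the Shapovalov, or contravariant, map of [SV] and [KV]. That map is related to forgetting supports in [BBM], for rank-one coefficients, and to middle convolution in [Hi2]. The statement of Lemma 3 below is classical, and Lemma 4 is the standard dimension count for parabolic cohomology (compare [DW]).

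Section 3 derives the applications [AH, Theorems 3 and 4]. It is not needed for the Theorem. The composition law for perverse sheaves [AH, Theorem 1] is a separate result, which we neither use nor reprove.

## 2. The proof

On $Z$, put $\omega_j=d\log(t-a_j)$ for $0\le j\le n$, and
$$
\Omega=\Theta+\sum_{j=0}^nA_j\omega_j,\qquad\nabla=d-\Omega .
$$
This connection is flat, since it is $q^*\nabla_A$ twisted by the closed scalar form $\lambda\omega_0$. Its horizontal sections form the local system $\mathcal F$ attached to $\operatorname{DR}\nabla_A$. For an $E^n$-valued holomorphic function or form $v$ on an open subset of $M$, define
$$
\eta(v)=\sum_{j=1}^nA_jv_j\wedge(\omega_j-\omega_0).
$$

### The identity

**Lemma 1.** *For every flat $\nabla_A$ and every $\lambda\in\mathbb C$, we have $\nabla\eta(v)=\eta(\nabla^cv)$.*

*Proof.* By the Leibniz rule we may assume that $v$ is a function. All sums in this proof run over $0,\dots,n$. Arnold's elementary identity $\omega_i\wedge\omega_j=\theta_{ij}\wedge(\omega_j-\omega_i)$ gives, for vectors or matrices $w_j$,
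$$
\Omega\wedge\sum_jw_j\omega_j=\sum_j\Bigl(\Theta w_j+\sum_i\theta_{ij}(A_iw_j-A_jw_i)\Bigr)\wedge\omega_j.\tag{3}
$$
First take $w_j=A_j$, and put $\Omega_j=\Theta+\sum_iA_i\theta_{ij}$. Then
$$
0=\Omega\wedge\Omega=\Theta\wedge\Theta+\sum_j[\Omega_j,A_j]\wedge\omega_j .
$$
The functions $1/(t-a_j)$ of $t$ are linearly independent, so the terms containing $dt$ give $[\Omega_j,A_j]=0$.

Now take $w_0=-\sigma(v)$ and $w_j=A_jv_j$ for $j\ge1$. Then $\sum_jw_j=0$ and $\eta(v)=\sum_jw_j\omega_j$. By (3), $\nabla\eta(v)=\sum_j\beta_j\wedge\omega_j$, where
$$
\beta_j=dw_j-\Theta w_j-\sum_i\theta_{ij}(A_iw_j-A_jw_i).
$$
Since $\sum_jw_j=0$ and the last summand is antisymmetric in $i,j$, we have $\beta_0=-\beta_1-\dots-\beta_n$. For $j\ge1$, the relation $[\Omega_j,A_j]=0$ gives
$$
\beta_j=A_j\Bigl(dv_j-\Omega_jv_j+\sum_i\theta_{ij}w_i\Bigr)=A_j(\nabla^cv)_j .\qquad\blacksquare
$$

**Corollary 2.** *For every flat $\nabla_A$ and every $\lambda\in\mathbb C$, the connection $\nabla^c$ is flat.*

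*Proof.* Lemma 1 gives $\eta(\nabla^c\nabla^cv)=\nabla\nabla\eta(v)=0$. The terms containing $dt$ show that $A_j(\nabla^c\nabla^cv)_j=0$ for each $j\geq1$. This proves the claim when $A_1,\dots,A_n$ are invertible.

In general, replace these matrices by $A_j+s\operatorname{Id}$. The input remains flat, because we have added a closed scalar form. The curvature of (1) is polynomial in $s$ and vanishes for all but finitely many $s$. Hence it vanishes at $s=0$. $\blacksquare$

### The local lemma

**Lemma 3.** *Let $R\in\operatorname{End}E$ have no nonzero integer eigenvalue. Let $P(z)\in\operatorname{End}E$ and $h(z)\in E$ be holomorphic near $0$, with $P(0)=0$. Then every single-valued solution of*
$$
zf'=(R+P)f+h
$$
*on a small punctured disc extends holomorphically to $0$. Moreover, $f\mapsto f(0)$ is a bijection from the germs of such solutions onto $\{u\in E:Ru+h(0)=0\}$.*

*Proof.* Work in the Banach space of Laurent series $f=\sum_{k\in\mathbb Z}f_kz^k$ with finite norm $\sum_k|f_k|\varepsilon^k$. The operator
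$$
Gf=\sum_{k\ne0}(k-R)^{-1}f_kz^k
$$
is bounded independently of $\varepsilon$, whereas the norm of multiplication by $P$ tends to $0$ with $\varepsilon$. So for small $\varepsilon$ and any $u\in E$, the map $f\mapsto u+G(Pf+h)$ is a contraction. It preserves the closed subspace of power series, so its unique fixed point is a power series.

Being a fixed point means exactly that $f_0=u$ and that the equation holds in every degree $k\ne0$. A single-valued solution has finite norm for all small $\varepsilon$, so it is one of these fixed points. Finally, for a power series, the equation in degree $0$ reads $Ru+h(0)=0$. $\blacksquare$

### The dimension count

Fix $m=(x,y)\in M$. Its fibre is $U=\mathbb P^1\setminus\{y,a_1,\dots,a_n,\infty\}$. Put $\Sigma=\{a_1,\dots,a_n,\infty\}$. For each puncture $b$, let $D_b$ be a small punctured disc at $b$, and let $T_b$ be the monodromy of $\mathcal F$ around $b$.

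**Lemma 4.** *Let $\chi\ne1$, and let $\mathcal L$ be any local system of rank $r$ on $M$. Restriction gives an exact sequence*
$$
0\to(\operatorname{MC}_\chi\mathcal L)_m\to H^1(U,\mathcal F)\to\bigoplus_{b\in\Sigma}H^1(D_b,\mathcal F)\to0,
$$
*and*
$$
\operatorname{rank}\operatorname{MC}_\chi\mathcal L=nr-\sum_{b\in\Sigma}\dim\ker(T_b-1).
$$

*Proof.* By the exact sequence of a pair, a class comes from $H^1_c(U,\mathcal F)$ exactly when it vanishes on all the punctured discs. Let $V$ be a stalk of $\mathcal F$. Then $H^1(D_b,\mathcal F)=V/(T_b-1)V$. Since $T_y=\chi\ne1$, this space is zero for $b=y$, and $V$ has no nonzero invariant vector.

The group $\pi_1(U)$ is free on loops around the $n+1$ points of $\Sigma$. Evaluating cocycles on these loops gives
$$
H^1(U,\mathcal F)=V^\Sigma\big/\{((T_b-1)u)_b:u\in V\}.
$$
This space has dimension $(n+1)r-r=nr$. Restriction is the evident surjection onto $\bigoplus_{b\in\Sigma}V/(T_b-1)V$. $\blacksquare$

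### Proof of the Theorem

By Corollary 2, $\mathcal V=\ker\nabla^c$ is a local system, and evaluation identifies each of its stalks with $E^n$. If $v$ is a section of $\mathcal V$ over an open set $W\subset M$, then $\eta(v)$ is $\nabla$-closed by Lemma 1. Its local primitives differ by sections of $\mathcal F$, so it has a class in $H^1(p^{-1}W,\mathcal F)$. This defines a morphism of local systems
$$
\Phi:\mathcal V\longrightarrow R^1p_*\mathcal F,\qquad v\longmapsto[\eta(v)].
$$
At $m$, it sends $v\in E^n$ to the class in $H^1(U,\mathcal F)$ of
$$
\xi_v=\sum_{j=1}^nA_jv_j\frac{dt}{t-a_j}-\sigma(v)\frac{dt}{t-y}.
$$
This class vanishes on an open subset of $U$ exactly when the equation
$$
df=\sum_{j=0}^nA_jf\,\frac{dt}{t-a_j}-\xi_v\tag{4}
$$
has a single-valued holomorphic solution there.

In the coordinate $z=t-b$, or $z=1/t$ at infinity, equation (4) has the form in Lemma 3, with the following data.

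| puncture $b$ | $R=R_b$ | $h(0)$ |
|---|---|---|
| $a_j$, $j\ge1$ | $A_j$ | $-A_jv_j$ |
| $y$ | $\lambda$ | $\sigma(v)$ |
| $\infty$ | $-(A_I+\lambda)$ | $0$ |

By $(\mathrm{SC}_\lambda)$ and $\lambda\notin\mathbb Z$, Lemma 3 applies at every puncture.

**The image lies in $\operatorname{MC}_\chi$.** In each row, $h(0)\in\operatorname{Im}R_b$. So (4) is solvable on every $D_b$ by Lemma 3, and Lemma 4 gives the claim.

**The kernel is $K+L$.** By Lemma 3, a solution of (4) on $U$ extends holomorphically to $\mathbb P^1$. It is therefore a constant $u$. A constant $u$ solves (4) exactly when
$$
A_jv_j=A_ju\quad(1\le j\le n),\qquad \sigma(v)+\lambda u=0 .
$$
The first condition says that $v-(u,\dots,u)\in K$. Given the first, the second says that $(A_I+\lambda)u=0$. By (2), such a $u$ exists exactly when $v\in K+L$.

**The image is all of $\operatorname{MC}_\chi$.** Lemma 3 with $h=0$ gives $\dim\ker(T_b-1)=\dim\ker R_b$. By Lemma 4 and (2),
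$$
\operatorname{rank}\operatorname{MC}_\chi(\operatorname{DR}\nabla_A)=n\dim E-\dim K-\dim L=\dim E^n/(K+L),
$$
which is the rank of $\Phi$.

**Conclusion.** The local subsystem $\ker\Phi$ has fibre $K+L$ at every point. Thus the constant subbundle $K+L$ is locally spanned by horizontal sections, and $\nabla^c$ preserves it. Each residue of (1) then preserves $K+L$, because the forms $d\log f_H$, $H\in\mathcal B$, are linearly independent over $\mathbb C$. Hence $\operatorname{mc}_\lambda\nabla_A$ is a well-defined flat logarithmic connection with constant residues, and
$$
\operatorname{DR}(\operatorname{mc}_\lambda\nabla_A)=\mathcal V/\ker\Phi\ \xrightarrow{\ \sim\ }\ \operatorname{MC}_\chi(\operatorname{DR}\nabla_A).
$$
Constant intertwiners commute with $\eta$, so this isomorphism is natural. $\blacksquare$

**Remark.** The quotient connection exists and is flat for all $\lambda$ and all flat inputs, as in [AH, Proposition 4.6]. Indeed, $K=\ker\eta$ is preserved by Lemma 1. Let $v\in L$ be constant. If $\lambda\ne0$, then $v=(u,\dots,u)$ and $\nabla^cv=-(\Theta u,\dots,\Theta u)$. This has values in $L$, since summing $[\Omega_j,A_j]=0$ over $0\le j\le n$ gives $[\Theta,A_I]=0$. If $\lambda=0$, then $L=\ker\sigma$ and $\sigma(\nabla^cv)=-\beta_0=0$.

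## 3. Applications to Aomoto realizability

An *Aomoto realization* of $\mathcal L$ with respect to $\mathcal A$ is a connection $\nabla_A$ as in §1 with $\operatorname{DR}\nabla_A\cong\mathcal L$. The Theorem immediately gives forward preservation.

**Corollary 5** ([AH, Theorem 3]). *If $\nabla_A$ realizes $\mathcal L$ and satisfies $(\mathrm{SC}_\lambda)$ with $\lambda\notin\mathbb Z$, then $\operatorname{mc}_\lambda\nabla_A$ realizes $\operatorname{MC}_\chi\mathcal L$ with respect to $\mathcal B$.*

The inverse direction needs the inversion law for local systems on $M$. In one variable this goes back to Katz [Ka], and in [AH] it is derived from the relative theory of perverse sheaves. We prove it from Lemma 4 and Poincaré duality.

Fix $\chi=e^{2\pi i\lambda}\ne1$ and a nonempty slice $M_x=\mathbb C\setminus\{a_1,\dots,a_n\}$ of $M$, with coordinate $y$. On this slice, Property $\wp_Y$ and the Kummer exclusion condition of [AH] together say:

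**(H)** *The restriction $\mathcal L|_{M_x}$ has no subsystem or quotient isomorphic to the constant system $\mathbb C$ or to one of the systems $(y-a_j)^{-\lambda}$, $1\le j\le n$.*

**Proposition 6.** *If $\mathcal L$ satisfies* (H), *then $\operatorname{MC}_{1/\chi}\operatorname{MC}_\chi\mathcal L\cong\mathcal L$ on $M$.*

*Proof.* Put $\mathcal N=\operatorname{MC}_\chi\mathcal L$. For a local system $\mathcal P$ on $M$, let $S_1,\dots,S_n$ be its monodromies around the $a_j$ on $M_x$. Choose the loops so that $S=S_1\cdots S_n$ is the monodromy along a large positive circle. The rank formula of Lemma 4 becomes
$$
\operatorname{rank}\mathcal P+\operatorname{rank}\operatorname{MC}_\chi\mathcal P=\rho_\chi(\mathcal P):=\sum_{j=1}^n\operatorname{rk}(S_j-1)+\operatorname{rk}(\chi S-1).\tag{5}
$$

*Step 1: a morphism $\alpha:\mathcal L\to\operatorname{MC}_{1/\chi}\mathcal N$.* Naturally in $\mathcal P$,
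$$
\begin{aligned}
\operatorname{Hom}(C^!_\chi\mathcal P,\mathcal N)&=\operatorname{Hom}(\mathcal N^\vee,C_{1/\chi}(\mathcal P^\vee))\\
&=H^1\bigl(Z,\,q^*\mathcal P^\vee\otimes(y-t)^{-\lambda}\otimes p^*\mathcal N\bigr)=\operatorname{Hom}(\mathcal P,C_{1/\chi}\mathcal N).
\end{aligned}
$$
The first identification is Poincaré duality on the fibres. The other two are the Leray isomorphisms for $p$ and $q$, which hold because $R^0p_*$ and $R^0q_*$ of the coefficient system vanish. So the surjection $C^!_\chi\mathcal L\to\mathcal N$ yields a morphism $\alpha:\mathcal L\to C_{1/\chi}\mathcal N$.

By Lemma 4, the quotient $C_{1/\chi}\mathcal N/\operatorname{MC}_{1/\chi}\mathcal N$ has stalk $\bigoplus_{b\in\Sigma}H^1(D_b,\mathcal N\otimes(y-t)^{-\lambda})$. On $D_{a_j}$ and $D_\infty$ respectively, write
$$
y-t=(y-a_j)\Bigl(1-\frac{t-a_j}{y-a_j}\Bigr),\qquad y-t=-t\Bigl(1-\frac yt\Bigr).
$$
The last factors are close to $1$ and have single-valued powers. As $y$ moves in $M_x$, the quotient is therefore a direct sum of copies of the systems $(y-a_j)^{-\lambda}$ and $\mathbb C$. By (H), $\mathcal L$ has no nonzero map to it. Hence $\alpha$ lands in $\operatorname{MC}_{1/\chi}\mathcal N$.

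*Step 2: $\alpha$ is injective.* Let $\mathcal P=\ker\alpha$. By naturality, the composite $C^!_\chi\mathcal P\to C_\chi\mathcal P\to C_\chi\mathcal L$ is zero. Its second arrow is injective, because the twist of $\mathcal L/\mathcal P$ has no $H^0$ on the fibres. Thus $\operatorname{MC}_\chi\mathcal P=0$.

Suppose $\mathcal P\ne0$. By (H), its monodromies $S_j$ have no common nonzero fixed vector, so $\sum_j\operatorname{rk}(S_j-1)\ge\operatorname{rank}\mathcal P$. By (5), equality holds and $\chi S=1$. Choose $j$ with $S_j\ne1$. Then $\sum_{i\ne j}\operatorname{rk}(S_i-1)<\operatorname{rank}\mathcal P$, so some $u\ne0$ is fixed by all $S_i$ with $i\ne j$. The relation $\chi S_j\cdots S_nS_1\cdots S_{j-1}=1$ gives $S_ju=\chi^{-1}u$. This contradicts (H).

*Step 3: $\alpha$ is surjective.* By (5) and Step 2, it suffices to prove $\rho_{1/\chi}(\mathcal N)\le\rho_\chi(\mathcal L)$. We compare the two sums term by term, using the system $\mathcal F$ attached to $\mathcal L$.

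Fix $b\in\Sigma$ and a closed disc $\Delta$ around $b$ containing no other point of $\Sigma$. Let $y$ circle $b$ inside $\Delta$, and put $\Delta'=\Delta\setminus\{b,y\}$. The group $\pi_1(\Delta')$ is free on loops around $b$ and $y$. As in Lemma 4, $H^1(\Delta',\mathcal F)$ has dimension $\operatorname{rank}\mathcal L$ and surjects onto $H^1(D_b,\mathcal F)$. The kernel has dimension $\operatorname{rk}(T_b-1)$ and contains the image of $\mathcal N_m$. So the classes in $\mathcal N_m$ that vanish on $\Delta'$ form a subspace of codimension at most $\operatorname{rk}(T_b-1)$.

By excision, these classes come from $H^1(U\setminus\operatorname{int}\Delta,\partial\Delta;\mathcal F)$, and this pair of spaces does not depend on $y$. On it, $(y-t)^\lambda$ is unchanged when $y$ circles $b=a_j$. For $b=\infty$, it is multiplied by $\chi$ when $y$ runs along a large positive circle. The monodromy of $\mathcal N$ thus acts on these classes by $1$ and by $\chi$, respectively. Therefore
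$$
\operatorname{rk}(S_j^{\mathcal N}-1)\le\operatorname{rk}(S_j^{\mathcal L}-1),\qquad\operatorname{rk}(\chi^{-1}S^{\mathcal N}-1)\le\operatorname{rk}(\chi S^{\mathcal L}-1).\qquad\blacksquare
$$

For $H\in\mathcal B\setminus\mathcal A$, partition $\{1,\dots,n\}$ into *$H$-classes* by the relation "$a_i=a_j$ on $H$".

**Corollary 7** ([AH, Theorem 4]). *Let $\mathcal L$ be a local system on the complement of $\mathcal A$ whose restriction to $M$ satisfies* (H). *Suppose that $\operatorname{MC}_\chi\mathcal L$ has a realization $\nabla_{A'}$ with respect to $\mathcal B$ satisfying $(\mathrm{SC}_\mu)$, where $e^{2\pi i\mu}=\chi^{-1}$. Then $\operatorname{mc}_\mu\nabla_{A'}$ realizes $\mathcal L|_M$.*

*Suppose also that, for every $H\in\mathcal B\setminus\mathcal A$ and every $H$-class $J$ with $|J|\ge2$, neither $A'_H$ nor $A'_H+\sum_{i\in J}A'_i$ has a nonzero integer eigenvalue. Then the residues of $\operatorname{mc}_\mu\nabla_{A'}$ along $\mathcal B\setminus\mathcal A$ vanish, and it realizes $\mathcal L$ with respect to $\mathcal A$.*

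*Proof.* The first assertion follows from the Theorem and Proposition 6.

For the second we follow the residue computation of [AH, §3.4]. Fix $H\in\mathcal B\setminus\mathcal A$. By (1), the coefficient of $d\log f_H$ in the convolution form acts on the block $E^J$ of each $H$-class $J$ by
$$
v\longmapsto\Bigl(A'_Hv_j+\sum_{i\in J}A'_i(v_j-v_i)\Bigr)_{j\in J}.
$$
On the diagonal this is $A'_H$. Modulo the diagonal it is a sum of $|J|-1$ copies of $A'_H+\sum_{i\in J}A'_i$. So the induced residue $R$ on the middle quotient has no nonzero integer eigenvalue.

Restrict to a small disc transverse to $H$ at a generic point. All horizontal sections on the punctured disc are single-valued, because $\mathcal L$ extends across its centre. Lemma 3 with $h=0$ shows that $\ker R$ is the whole space, so $R=0$.

The connection is therefore defined on the complement of $\mathcal A$, and its local system is isomorphic to $\mathcal L$ over $M$. Since $\pi_1(M)$ surjects onto the fundamental group of that complement, the isomorphism extends. $\blacksquare$
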